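\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\cY{\mathcal{Y}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ul{\underline}
\allowdisplaybreaks[4]

\begin{document}
\title[Unconditional rigidity of the multi-bubble solutions]{Unconditional rigidity of the multi-bubble solutions to the energy critical wave equation in dimension five}
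\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic behavior of every solution of the focusing energy-critical wave equation in dimension five which approaches a sum of $K\geq2$ positive ground states as $t\to+\infty$. No symmetry is imposed, and nothing is assumed on the behavior of the scales or of the centers.

We prove that the centers converge to $K$ distinct points and that the scales are asymptotic to $a_kt^{-2}$, where $(a_1,\dots,a_K)$ solves an explicit algebraic system. This removes all the geometric hypotheses from the rigidity theorem of Jendrej, Zhang and Zhao, and disproves their conjecture that the renormalized scales can drift along a continuum of equilibria.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the equation
\begin{equation}\label{NLW}
\partial_t^2u=\Delta u+f(u),\qquad f(u):=|u|^{\frac43}u,\qquad (t,x)\in\RR\times\RR^5 .
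\end{equation}
It is locally well-posed in $\cH:=\dot H^1(\RR^5)\times L^2(\RR^5)$, the solutions being taken in $C_t\cH\cap L^{7/3}_{t,\mathrm{loc}}L^{14/3}_x$. They conserve the energy
\[
E(u,\partial_tu):=\int\Big(\frac12|\partial_tu|^2+\frac12|\nabla u|^2-F(u)\Big)dx,\qquad F(u):=\frac3{10}|u|^{\frac{10}3}.
\]
For $\lambda>0$ and $z\in\RR^5$, let $v_{\lambda,z}(x):=\lambda^{-3/2}v((x-z)/\lambda)$ and $v_{\ul{\lambda,z}}:=\lambda^{-1}v_{\lambda,z}$. Let also $\Lambda:=\frac32+x\cdot\nabla$. The positive stationary solutions of \eqref{NLW} are the bubbles $W_{\lambda,z}$, where
\[
W(x):=\Big(1+\frac{|x|^2}{15}\Big)^{-\frac32}.
\]

Bounded radial solutions of \eqref{NLW} decompose into bubbles and radiation \cite{DKM,JL}. Without symmetry, a decomposition into solitons is known along a sequence of times \cite{DJKM}. One then wants to know which configurations occur, and the basic case is the one without radiation. Following Jendrej, Zhang and Zhao \cite{JZZ}, we study the solutions on $[0,+\infty)$ such that
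\begin{equation}\label{Bub}
\lim_{t\to+\infty}\Big(\Big\|u(t)-\sum_{k=1}^KW_{\mu_k(t),y_k(t)}\Big\|_{\dot H^1}+\|\partial_tu(t)\|_{L^2}\Big)=0
\end{equation}
for some $K\geq2$ and some continuous functions $\mu_k(t)>0$, $y_k(t)\in\RR^5$.

Jendrej and Martel \cite{JM} constructed such solutions, concentrating at any $K$ given distinct points at the rate $t^{-2}$. The converse problem was treated in \cite{JZZ} under the hypotheses
\begin{equation}\label{asp}
\mu_j(t)\sim\mu_k(t),\qquad y_k(t)\to z_k,\qquad z_j\neq z_k\quad(j\neq k).
\end{equation}
It is shown there that $(t^2\mu_k(t))_k$ then approaches a connected component of
\[
Eq(\boldsymbol z):=\Big\{\vec a\in(0,\infty)^K:\ 6a_k=\kappa\sum_{j\neq k}|z_j-z_k|^{-3}a_k^{\frac12}a_j^{\frac32}\ \text{ for all }k\Big\},
\]
where $\kappa:=\frac32\,15^{3/2}\|\Lambda W\|_{L^2}^{-2}\int W^{7/3}$. This set is discrete for $K\leq3$, but an example with $K=10$ in \cite{JZZ} contains a closed curve. Two questions are raised in that paper. The first is to classify the solutions under \eqref{Bub} alone, which a priori allows bubble towers, colliding or escaping centers, and different rates of concentration. The second is the conjecture that for some solutions $(t^2\mu_k(t))_k$ moves forever along a curve of equilibria.

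\subsection{Main result}
The following theorem gives the asymptotics of all the solutions satisfying \eqref{Bub}.

\begin{theorem}\label{main}
Let $K\geq2$ and let $u$ be a solution of \eqref{NLW} satisfying \eqref{Bub}. Then there exist pairwise distinct points $z_1,\dots,z_K\in\RR^5$, a vector $\vec a\in Eq(\boldsymbol z)$ and $\sigma>0$ such that
\[
\lim_{t\to+\infty}t^2\mu_k(t)=a_k,\qquad\lim_{t\to+\infty}t^2|y_k(t)-z_k|=0\qquad(1\leq k\leq K),
\]
and, for $t$ large,
\[
\Big\|u(t)-\sum_{k=1}^KW_{a_kt^{-2},z_k}\Big\|_{\dot H^1}+\|\partial_tu(t)\|_{L^2}\lesssim(\log t)^{-\sigma}.
\]
\end{theorem}

\begin{remark}
In particular \eqref{Bub} implies \eqref{asp}, so the conclusions of \cite[Theorem 1.1]{JZZ} hold under \eqref{Bub} alone. The vector $(t^2\vec\lambda(t),t^3\vec b(t))$ of that theorem converges to the single point $(\vec a,2\vec a)$, whether or not $Eq(\boldsymbol z)$ is discrete. The drift conjectured in \cite{JZZ} therefore never occurs.
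\end{remark}

\begin{remark}
By \cite{JM}, every configuration of distinct points is realized. We do not decide whether every element of $Eq(\boldsymbol z)$ is realized, nor how many solutions share the same asymptotics. As in \cite{JM,JZZ}, all the bubbles have the same sign, and the proof uses this.
\end{remark}

\begin{remark}[Related works]
Zhang \cite{Z} recently proved that there is no radial pure multi-bubble with $K\geq2$ in dimensions $4$ and $5$, for any choice of signs. For positive bubbles in dimension $5$ and in infinite time, this also follows from Theorem \ref{main}. Non-radial multi-bubbles in dimension $4$ were constructed in \cite{GJZ}. Martel and Merle \cite{MM} classified multi-solitons of \eqref{NLW} with distinct collinear velocities under a decay assumption. Kim and Merle \cite{KM} obtained rigidity results for non-radial multi-bubbles of the energy-critical heat equation.
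\end{remark}

\subsection{Strategy of the proof}
Section \ref{s:prel} collects preliminary estimates. The proof then has five steps.

\textbf{Step 1: Modulation in an arbitrary geometry} (Sections \ref{s:mod} and \ref{s:ref}). The equations for the scales contain quadratic terms which are as large as the interaction. They are usually handled by a localized virial correction, see \cite{RS,JM,JL,JZZ}. This is problematic when a much smaller bubble lies off-center in the core of a larger one. We use instead the averaging argument behind the RAGE theorem \cite{ReS}. It shows that the local terms are small modulo a time derivative, wherever the other bubbles are.

\textbf{Step 2: Convergence of the parameters} (Section \ref{s:conv}). A weighted sum of the modulation parameters gives integral inequalities for the error. Such weights go back to Bahri \cite{B}, and such inequalities were used in the radial case in \cite{JL,Z}. We deduce that all the parameters converge. We also show that some bubbles are \emph{large}, and that the others, called \emph{small}, have scales $o(t^{-2})$.

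\textbf{Step 3: Energy estimate near the large bubbles} (Section \ref{s:en}). Replacing the tails of the large bubbles by a linear wave, we reduce the error to $t^{-5}$ on average.

\textbf{Step 4: Nonexistence of small bubbles} (Section \ref{s:small}). Formally, a small bubble satisfies $\lambda''\gtrsim t^{-3}\lambda^{1/2}$ and collapses in finite time, as in \cite{J2}. However, its scale could decay faster than any power of $t$, and then all the previous errors are too large. We split $u=p+w$ exactly, in the spirit of Bourgain's high-low method \cite{Bo}. The part $p$ is regular and contains the large bubbles. The energy of $w$ relative to $p$ (compare \cite{J1}) is controlled by the small bubbles alone.

\textbf{Step 5: Convergence after rescaling} (Section \ref{s:ode}). By Step 3, the errors in the rescaled ODE system decay exponentially, and the \L ojasiewicz inequality applies.

\subsection{Notation}
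\begin{itemize}
\item We write $\xi=(\lambda,x)=(\xi^0,\dots,\xi^5)$, $\partial_a=\partial/\partial\xi^a$ and $W_k=W_{\xi_k}$.
\item $\la\cdot,\cdot\ra$ is the $L^2$ pairing, $\|\cdot\|_r$ is the $L^r(\RR^5)$ norm, and $\la x\ra=1+|x|$.
\item $R_a(b):=f(a+b)-f(a)-f'(a)b$.
\item All the estimates are meant for $t$ large, and $o(\cdot)$ refers to $t\to+\infty$. Implicit constants may depend on $u$.
\end{itemize}

\section{Preliminaries}\label{s:prel}
\subsection{Properties of the linearized operator}
Let $L:=-\Delta-f'(W)$ and $\cL(g,\dot g):=(\dot g,-Lg)$. We have $\partial_aW_\xi=(N_a)_{\ul\xi}$, where $N_0=-\Lambda W$ and $N_i=-\partial_{x_i}W$. The following facts are classical, see \cite{DM} and \cite[Lemma 2.1]{MM}. The kernel of $L$ in $\dot H^1$ is $\cN:=\operatorname{span}(N_0,\dots,N_5)\subset L^2$. The operator $L$ has no positive eigenvalue. It has one negative eigenvalue $-\nu^2$, which is simple, with a Schwartz eigenfunction $\cY$. Finally,
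\begin{equation}\label{coer}
\la Lg,g\ra\gtrsim\operatorname{dist}_{\dot H^1}(g,\cN)^2\qquad\text{if }\la g,\cY\ra=0.
\end{equation}
We fix $Y_0,\dots,Y_5\in C_c^\infty$ with $\la Y_a,N_b\ra=\delta_{ab}$. The matrix $\la\partial_aW_\xi,\partial_bW_\xi\ra$ is diagonal and independent of $\xi$. Hence $\la\partial_a\partial_bW_\xi,\partial_cW_\xi\ra$ is symmetric in $(a,b)$ and antisymmetric in $(b,c)$, so that
\begin{equation}\label{flat}
\la\partial_a\partial_bW_\xi,\partial_cW_\xi\ra=0 .
\end{equation}

\subsection{Estimates for spatial integrals}
For two bubbles, let $q_{kl}:=\int W_k^{7/3}W_l=q_{lk}$. We recall (\cite{B}, \cite[Appendix B]{FG}) that
\begin{equation}\label{qkl}
q_{kl}\sim\frac{(\lambda_k\lambda_l)^{3/2}}{(\lambda_k+\lambda_l+|x_k-x_l|)^3},\qquad\int W_k^2W_l^{\frac43}\lesssim q_{kl}^{\frac43}.
\end{equation}

\begin{lemma}\label{l:force}
We have $|\lambda_k\partial_{\lambda_k}q_{kl}|\lesssim q_{kl}$. For every $\delta>0$, if $q_{kl}$ is small enough, then either $\lambda_k\partial_{\lambda_k}q_{kl}\geq q_{kl}$ or $\lambda_l\leq\delta\lambda_k$.
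\end{lemma}
\begin{proof}
The first bound follows from $|\Lambda W|\lesssim W$. Let $D=\lambda_l+|x_k-x_l|$. If $\lambda_l>\delta\lambda_k$ and $q_{kl}\to0$, then $\lambda_k/D\to0$ by \eqref{qkl}. In both integrals, the region $|x-x_k|\geq D/2$ contributes $O(\lambda_k^{7/2}\lambda_l^{3/2}D^{-5})=o(q_{kl})$. On its complement $W_l\lesssim W_l(x_k)$. By dominated convergence, $q_{kl}$ and $\frac23\lambda_k\partial_{\lambda_k}q_{kl}$ are thus both equivalent to $\lambda_k^{3/2}W_l(x_k)\int W^{7/3}$.
\end{proof}

\subsection{Pointwise estimates}
For real numbers $a,b,b_i$ we have
\begin{gather}
|R_a(b)|\lesssim|a|^{\frac13}b^2+|b|^{\frac73},\label{pw1}\\
|a|\,\Big|R_a\Big(\sum_ib_i\Big)-\sum_if(b_i)\Big|\lesssim\sum_i|ab_i|^{\frac53}+\sum_{i\neq i'}|b_ib_{i'}|^{\frac53}.\label{pw2}
\end{gather}
The first is Taylor's formula. For the second, use $|R_a(b)-f(b)|\lesssim|a|^{2/3}|b|^{5/3}$ and $|f(\sum b_i)-\sum f(b_i)|\lesssim\sum_{i\neq i'}|b_i||b_{i'}|^{4/3}$. Then bound $|a||b_i||b_{i'}|^{4/3}$ by the power $5/3$ of the product of the two largest of these three numbers.

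\subsection{The free wave equation}
For $G=(G_0,G_1)$, we denote by $\vec\gamma=(\gamma,\dot\gamma)=\cS G$ the solution of
\[
\partial_t\gamma=\dot\gamma+G_0,\qquad\partial_t\dot\gamma=\Delta\gamma+G_1
\]
given by Duhamel's formula from $t=+\infty$. Let $A_{\tau,x}$ be the mean value on the sphere of center $x$ and radius $\tau=s-t$. Kirchhoff's formula in dimension $5$ gives
\begin{equation}\label{Kir}
\begin{aligned}
|\gamma(t,x)|&\lesssim\int_t^\infty A_{\tau,x}\Big(\sum_{n=0}^2\tau^n|\nabla^nG_0(s)|+\sum_{n=0}^1\tau^{n+1}|\nabla^nG_1(s)|\Big)ds,\\
|\dot\gamma(t,x)|&\lesssim\int_t^\infty A_{\tau,x}\Big(\sum_{n=1}^3\tau^{n-1}|\nabla^nG_0(s)|+\sum_{n=0}^2\tau^n|\nabla^nG_1(s)|\Big)ds.
\end{aligned}
\end{equation}
This contains the strong Huygens principle. Set
\[
\|\vec\gamma\|_Z:=\|(\nabla\gamma,\dot\gamma)\|_{L^\infty L^2}+\|\gamma\|_{L^\infty L^{10/3}}+\|\gamma\|_{L^2L^5}+\sup_{z,R}R^{-\frac12}\|\nabla\gamma\|_{L^2L^2(B(z,R))}.
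\]
By H\"older's inequality, this norm also controls $R^{-3/2}\|\gamma\|_{L^2L^2(B(z,R))}$. The Strichartz estimates \cite{KT} and the local energy estimate (see \cite{MS}) give
\begin{equation}\label{Str}
\|\cS G\|_Z\lesssim\|G\|_{L^1\cH}.
\end{equation}

\begin{lemma}\label{l:free}
\textup{(1)} If $G(s)$ is supported in a fixed ball $B(z,R)$, then $\|\cS G\|_Z\lesssim R^{1/2}\|G\|_{L^2\cH}$.

\textup{(2)} Let $x(t)$ be a $C^1$ curve with $|x'|\leq\frac12$, and $T>0$. Then, with $r=|y-x(s)|$,
\[
\int_T^\infty|\dot\gamma(t,x(t))|dt\lesssim\int_T^\infty\!\!\int_{r\leq2s}\Big(\sum_{n=1}^3r^{n-5}|\nabla^nG_0|+\sum_{n=0}^2r^{n-4}|\nabla^nG_1|\Big)(s,y)\,dy\,ds.
\]
\end{lemma}
\begin{proof}
(1) Let $G^i$ be the restriction of $G$ to $iR\leq s<(i+1)R$. By \eqref{Str}, $\|\cS G^i\|_Z\lesssim R^{1/2}\|G^i\|_{L^2\cH}$. The function $\cS G^i$ is supported where $|t+|x-z|-iR|\leq2R$. These sets have bounded overlap and all the exponents in $Z$ are at least $2$, so $\|\cS G\|_Z^2\lesssim\sum_i\|\cS G^i\|_Z^2$.

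(2) Integrate \eqref{Kir} in $t$. For fixed $s$, the map $(t,\omega)\mapsto y=x(t)+\tau\omega$, $\omega\in\mathbb S^4$, is injective, its Jacobian is comparable to $\tau^4$, and $\tau/2\leq r\leq3\tau/2$.
\end{proof}

\section{Modulation around the multi-solitons}\label{s:mod}
From now on, $u$ satisfies \eqref{Bub}. We first check that the bubbles decouple, by the argument of \cite[Appendix B]{JZZ}.

\begin{lemma}\label{l:dec}
For $k\neq l$, we have $\int W_{\mu_k,y_k}^{7/3}W_{\mu_l,y_l}\to0$.
\end{lemma}
\begin{proof}
Suppose that this fails along $t_n\to+\infty$. Let $u_n(s,x)=\mu^{3/2}u(t_n+\mu s,y+\mu x)$, where $(\mu,y)=(\mu_k,y_k)(t_n)$. Along a subsequence, $u_n(0)$ converges weakly to a sum $u_\infty$ of at least two bubbles. On $0\leq s\leq1$, $u_n$ is bounded in $\dot H^1$ and $\partial_su_n\to0$ in $L^2$, uniformly. Hence $u_n\to u_\infty$ in $L^{7/3}_{\mathrm{loc}}$, and $\Delta u_\infty+f(u_\infty)=0$. This is impossible, since $f(a+b)>f(a)+f(b)$ for $a,b>0$.
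\end{proof}

We will modulate three times, with different backgrounds, so we work in a general setting. Let $\{1,\dots,K\}=\cB\cup\cT$ be a partition. For $j\in\cB$, let $W_j(t)$ be given bubbles with $W_j-W_{\mu_j,y_j}\to0$ in $\dot H^1$, and set $U:=\sum_{j\in\cB}W_j$. A \emph{background} is a pair $(P,\dot P)$ such that $(P-U,\dot P)\to0$ in $\cH$. Our backgrounds will satisfy $(P,\dot P)\in C_t\cH$, $\partial_tP\in C_tL^2$ and $\partial_t(P,\dot P),(\dot P,\Delta P)\in L^1_{\mathrm{loc}}\cH$. Let
\begin{gather*}
(w,\dot w):=(u-P,\partial_tu-\dot P),\qquad v:=P-U,\\
r_1:=\dot P-\partial_tP,\qquad r_2:=\Delta P+f(P)-\partial_t\dot P.
\end{gather*}
Then
\begin{equation}\label{weq}
\partial_tw=\dot w+r_1,\qquad\partial_t\dot w=\Delta w+f(P+w)-f(P)+r_2.
\end{equation}
Let $k\in\cT$. By Lemma \ref{l:dec}, $w(t)$ rescaled by $(\mu_k,y_k)(t)$ converges weakly to $W$. The implicit function theorem thus gives $C^1$ parameters $\xi_k=(\lambda_k,x_k)$ such that $\lambda_k/\mu_k\to1$, $|x_k-y_k|=o(\mu_k)$ and
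\begin{equation}\label{ort}
\la w-W_k,(Y_a)_{\xi_k}\ra=0,\qquad0\leq a\leq5.
\end{equation}
We set
\begin{gather*}
h:=w-\sum_{k\in\cT}W_k,\qquad m:=\max_{k\in\cT}\lambda_k,\qquad X_k^2:=\int W_k^{\frac43}h^2\quad(1\leq k\leq K),\\
q_k:=\sum_{1\leq l\leq K,\ l\neq k}q_{kl},\qquad Q:=\sum_{k\in\cT}q_k.
\end{gather*}
The implicit function theorem also gives
\begin{equation}\label{hbest}
\|h\|_{\dot H^1}\lesssim\Big\|w-\sum_{k\in\cT}W_{\tilde\xi_k}\Big\|_{\dot H^1}+Q
\end{equation}
for any parameters such that $W_{\tilde\xi_k}-W_k\to0$ in $\dot H^1$.

Let $\eps(t)\to0$ be a positive continuous function with $\eps^2\geq\|(h,\dot w)\|_\cH^2+Q$. We say that the background is \emph{admissible} if, for all $k\in\cT$ and $j\in\cB$, we have $\lambda_k=o(\lambda_j)$ and
\begin{gather}
\int W_k^{\frac73}|v|=o(\eps^2),\qquad\int W_k^2|v|^{\frac43}\lesssim\eps^{\frac83},\label{H1}\\
\|r_1\|_2\lesssim\eps,\qquad\int\lambda_k^{-1}W_k|r_1|=o(\eps),\qquad\int W_k|r_2|=o(\eps^2).\label{H2}
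\end{gather}
We assume this until the end of Section \ref{s:ref}. The relative energy is
\[
\cE:=\frac12\|(w,\dot w)\|_\cH^2-\int\big(F(P+w)-F(P)-f(P)w\big)-|\cT|E(W,0).
\]
By \eqref{weq} and the usual regularization argument,
\begin{equation}\label{Eder}
\cE'=\la\dot w,r_2\ra-\la w,(\Delta+f'(P))r_1\ra-\la\dot P,R_P(w)\ra.
\end{equation}

\begin{lemma}\label{l:mod}
For $k\in\cT$, we have
\begin{gather}
(\xi_k^a)'=\la\dot w,(Y_a)_{\ul{\xi_k}}\ra+o(\eps)=O(\eps),\label{xi'}\\
\partial_t\dot w=\Delta h+f'(W_k)\Big(h+\sum_{l\neq k}W_l\Big)+\cR_k,\qquad\int W_k|\cR_k|\lesssim X_k^2+o(\eps^2).\label{lin}
\end{gather}
Moreover,
\begin{equation}\label{Eexp}
\cE=\frac12\|(h,\dot w)\|_\cH^2-\frac76\sum_{k=1}^KX_k^2+O(Q)+o(\eps^2).
\end{equation}
\end{lemma}
\begin{proof}
Differentiating \eqref{ort} gives $(\xi_k^a)'+O(\eps|\xi_k'|)=\la\dot w+r_1,(Y_a)_{\ul{\xi_k}}\ra$, hence \eqref{xi'}.

Let $A_k=|P|+\sum_{l\in\cT\setminus\{k\}}W_l$. It is bounded in $L^{10/3}$, and $\int W_k^2A_k^{4/3}\lesssim\eps^{8/3}$ by \eqref{qkl} and \eqref{H1}. H\"older's inequality yields
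\begin{equation}\label{Ak}
\big\|W_k^{\frac43}A_k+W_kA_k^{\frac43}\big\|_{\frac{10}7}\lesssim\eps^{\frac43},\qquad\int(W_kA_k)^{\frac53}\lesssim\eps^{\frac{20}9},\qquad\big\|W_kA_k^{\frac13}\big\|_{\frac52}\to0.
\end{equation}
The function $\cR_k$ is the sum of three terms. The first is $r_2+f'(W_k)v$, which is covered by \eqref{H1} and \eqref{H2}. The second is $f(u)-f(u-h)-f'(W_k)h$, which is bounded by a multiple of
\[
\big(W_k^{\frac13}A_k+A_k^{\frac43}\big)|h|+(W_k+A_k+|h|)^{\frac13}h^2.
\]
The third is the expression in \eqref{pw2} with $a=W_k$, the $b_i$ being $P$ and the $W_l$, $l\in\cT\setminus\{k\}$. Thus \eqref{lin} follows from \eqref{Ak}.

Finally, expand $\cE-\frac12\|\dot w\|_2^2$ in $h$. The constant term is $O\big(\sum_{\cT}\int(W_k^{7/3}A_k+W_k^2A_k^{4/3})\big)=O(Q)+o(\eps^2)$. The linear term is $O(\eps^{7/3})$ by \eqref{Ak}. In the quadratic term, $f'(u-h)-\sum_{k=1}^Kf'(W_k)\to0$ in $L^{5/2}$. The remainder is $O(\eps^3)$.
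\end{proof}

\section{Refined modulation}\label{s:ref}
\subsection{Averaging of the local terms}
\begin{definition}
A function $A(t)$ is \emph{$k$-negligible} if for every $\eta>0$ there is a locally absolutely continuous function $\cC$ such that, for $t$ large,
\[
|A|\leq\eta\eps^2+\lambda_k\cC',\qquad|\cC|\leq C_\eta\eps^2.
\]
\end{definition}
This class is stable under sums and domination, and contains the functions which are $o(\eps^2)$. If $A^2$ is $k$-negligible, so is $\eps A$, by Young's inequality.

\begin{lemma}\label{l:RAGE}
Let $1\leq k\leq K$, and define $\vec g=(g,\dot g)$ by $h=g_{\xi_k}$, $\dot w=\dot g_{\ul{\xi_k}}$. Assume that $\la g,Y_a\ra=o(\eps)$ for all $a$. Assume also that for every functional $\mathbf l(\vec g)=\la g,\varphi\ra+\la\dot g,\psi\ra$, where $\varphi,\psi$ are Schwartz functions orthogonal to $\cN$, there is a function $\tilde{\mathbf l}(t)$ with
\begin{equation}\label{weak}
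\tilde{\mathbf l}=\mathbf l(\vec g)+o(\eps),\qquad\lambda_k\tilde{\mathbf l}'=\mathbf l(\cL\vec g)+o(\eps).
\end{equation}
Then $X_k^2$ is $k$-negligible, and so is $\la\dot g,\psi\ra^2$ for every $\psi\in L^2$ orthogonal to $\cN$.
\end{lemma}
\begin{proof}
\textbf{Step 1: Reductions.} The embedding of $\dot H^1$ in $L^2(W^{4/3}dx)$ is compact. Hence $X_k^2\leq\eta\eps^2+\sum_i\la g,\varphi_i\ra^2$ for finitely many $\varphi_i\in C_c^\infty$. Subtracting combinations of the $Y_a$, we can assume $\varphi_i\perp\cN$, at the cost of $o(\eps^2)$. It thus suffices to prove that $\mathbf l(\vec g)^2$ is $k$-negligible for every $\mathbf l\in\cH^*$ which vanishes on $\cN\times\cN$.

For $\mathbf l_\pm(\vec g)=\la\nu g\pm\dot g,\cY\ra$ we have $\mathbf l_\pm\circ\cL=\pm\nu\mathbf l_\pm$, and we take $\cC=(\tilde{\mathbf l}_+^2-\tilde{\mathbf l}_-^2)/(2\nu)$. Subtracting a combination of $\mathbf l_\pm$, we can assume that $\mathbf l$ vanishes on $\mathcal D:=(\cN\oplus\RR\cY)^2$. Since $\mathcal D$ has finite dimension, we can assume by density that $\mathbf l$ is given by $\varphi,\psi\in C_c^\infty$.

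\textbf{Step 2: Averaging.} The group $e^{s\cL}$ preserves $\mathcal D$. Let $g^\perp$ be $g$ minus its component along $\cY$, and let $\dot g^\perp$ be $\dot g$ minus its projection on $\cN\oplus\RR\cY$. By \eqref{coer}, the conserved quantity $\la Lg^\perp,g^\perp\ra+\|\dot g^\perp\|_2^2$ defines an equivalent Hilbert norm on $\cH/\mathcal D$. The group has no eigenvector in the complexification of this space. Indeed, an eigenvector satisfies $L\dot g^\perp=\omega^2\dot g^\perp$ with $\omega\in\RR$, so $\dot g^\perp=0$, and then $Lg^\perp=0$.

Let $e\in\cH/\mathcal D$ represent $\mathbf l$, and let $\mathbf l_s=\mathbf l\circ e^{s\cL}$. The square of the Hilbert--Schmidt norm of the quadratic form $T^{-1}\int_0^T\mathbf l_s^2\,ds$ is
\[
\frac1{T^2}\int_0^T\!\!\int_0^T\big(e^{(s-s')\cL}e,e\big)^2ds\,ds'.
\]
It tends to $0$ as $T\to\infty$ by Wiener's theorem \cite[Theorem XI.114]{ReS}, since the spectral measure of $e$ has no atom. Fix $T$ such that this form is at most $\frac\eta3\|\vec g\|_\cH^2$.

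By finite speed of propagation, $\mathbf l_s$ is given by $C_c^\infty$ functions orthogonal to $\cN$, which depend smoothly on $s$. Integrating by parts in $s$,
\[
-2\int_0^T\Big(1-\frac sT\Big)\mathbf l_s(\vec g)\,\mathbf l_s(\cL\vec g)\,ds=\mathbf l(\vec g)^2-\frac1T\int_0^T\mathbf l_s(\vec g)^2ds.
\]
Up to an error $\frac\eta3\|\vec g\|_\cH^2$, the left side equals a fixed Riemann sum $2\sum_ic_i\mathbf l_{s_i}(\vec g)\mathbf l_{s_i}(\cL\vec g)$. By \eqref{weak}, $\cC=\sum_ic_i\tilde{\mathbf l}_{s_i}^2$ has the required properties.
\end{proof}

For $k\in\cT$, let $b_k:=\|\Lambda W\|_2^{-2}\la\dot w,\partial_0W_k\ra=O(\eps)$.

\begin{proposition}[Modulation control]\label{p:mod}
For $k\in\cT$, the following functions are $k$-negligible:
\[
X_k^2,\qquad(\lambda_k'-b_k)^2,\qquad\|\Lambda W\|_2^2\,\lambda_kb_k'-\sum_{l\neq k}\lambda_k\partial_{\lambda_k}q_{kl}.
\]
\end{proposition}
\begin{proof}
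For a Schwartz function $\varphi$ we have $\la W_l,\lambda_k^{-2}\varphi_{\xi_k}\ra=O(q_{kl})$. Thus $\la g,Y_a\ra=O(\eps^2)$ by \eqref{ort}. The function
\[
\tilde{\mathbf l}=\la w-W_k,\lambda_k^{-2}\varphi_{\xi_k}\ra+\la\dot w,\lambda_k^{-1}\psi_{\xi_k}\ra
\]
satisfies \eqref{weak}, by \eqref{H2}, \eqref{xi'}, \eqref{lin} and $\la\partial_tW_k,\varphi_{\xi_k}\ra=0$. So Lemma \ref{l:RAGE} applies. It gives the claim for $X_k^2$. It also gives the second claim, because $\lambda_k'-b_k=\la\dot g,Y_0-\|N_0\|_2^{-2}N_0\ra+o(\eps)$. Finally, by \eqref{lin} and $LN_0=0$,
\[
\|\Lambda W\|_2^2\,\lambda_kb_k'=\sum_{l\neq k}\lambda_k\partial_{\lambda_k}q_{kl}+O(X_k^2)+o(\eps^2)+\sum_a(\xi_k^a)'\la\dot w,\lambda_k\partial_a\partial_0W_k\ra,
\]
and the last sum is $k$-negligible by \eqref{flat} and Lemma \ref{l:RAGE}.
\end{proof}

\subsection{Integral estimates}
For $t<t'$, we write $\{A\}_{t,t'}:=A(t)+A(t')$. If $X_k^2$ is $k$-negligible and $\lambda_k'\to0$, an integration by parts gives, for every $\eta>0$ and $t$ large,
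\begin{equation}\label{Xint}
\int_t^{t'}X_k^2\leq\eta\int_t^{t'}\eps^2+C_\eta\{\lambda_k\eps^2\}_{t,t'}.
\end{equation}

\begin{proposition}\label{p:vir}
Uniformly in $t'>t$ and $\ell\in(0,+\infty]$,
\begin{equation}\label{vir}
\int_t^{t'}\sum_{k\in\cT,\ \lambda_k\leq\ell}q_k\lesssim\{\min(m,\ell)\eps\}_{t,t'}+o(1)\int_t^{t'}\eps^2.
\end{equation}
\end{proposition}
\begin{proof}
Let $\omega(\lambda)=\min(\lambda,\ell)$ and $\vartheta(s)=\min(1,\max(s,0))$. For a large constant $A$ and a small $\eta>0$, set
\[
\theta_k=\prod_{l\in\cT}\Big(1+A\vartheta\Big(\eta\log\frac{\lambda_l}{\lambda_k}\Big)\Big),\qquad\pi_k=\theta_k\frac{\omega(\lambda_k)}{\lambda_k},\qquad\mathcal V=\sum_{k\in\cT}\theta_k\omega(\lambda_k)b_k.
\]
Then $1\leq\theta_k\leq(1+A)^K$. Only the indices with $\lambda_l\geq\lambda_k$ matter in $\theta_k$, so $\lambda_k|\theta_k'|\lesssim\eta\eps$.

Suppose that $k\in\cT$ and $\lambda_k\partial_{\lambda_k}q_{kl}<q_{kl}$. For $t$ large, Lemma \ref{l:force} gives $\lambda_l\leq e^{-1/\eta}\lambda_k$. Hence $l\in\cT$, $\lambda_l\partial_{\lambda_l}q_{kl}\geq q_{kl}$ and $\pi_l\geq(1+A)\pi_k$. Therefore, if $A$ is large enough, independently of $\eta$ and $\ell$,
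\[
\sum_{k\in\cT}\pi_k\sum_{l\neq k}\lambda_k\partial_{\lambda_k}q_{kl}\geq\frac12\sum_{k\in\cT}\pi_kq_k\geq\frac12\sum_{k\in\cT,\ \lambda_k\leq\ell}q_k.
\]
We also have $0\leq\omega'(\lambda)\leq\omega(\lambda)/\lambda\leq1$ and $\lambda_k'b_k\geq-(\lambda_k'-b_k)^2$. By Proposition \ref{p:mod}, there are functions $\cC_k$ with $|\cC_k|\leq C_\eta\eps^2$ such that
\[
\mathcal V'\geq c\sum_{k\in\cT,\ \lambda_k\leq\ell}q_k-C\eta\eps^2-\sum_{k\in\cT}\omega(\lambda_k)\cC_k'.
\]
Here $c$ and $C$ do not depend on $\eta$ and $\ell$. We integrate, the last term by parts, and use that $C_\eta\eps\leq\eta$ for $t$ large.
\end{proof}

\subsection{Convexity of the scales}
\begin{lemma}\label{l:cvx}
Let $\Sigma$ be an open interval, and let $t_n\in\RR$, $\tau_n,\ell_n>0$ be such that $\sigma_n:=\ell_n/\tau_n\to0$. Set $t=t_n+\tau_ns$. Assume that, on every compact subset of $\Sigma$, we have $t\to+\infty$, $m\lesssim\ell_n$ and $\int\eps^2ds\lesssim\sigma_n^2$. Then, along a subsequence and for all $k\in\cT$, $\lambda_k/\ell_n$ converges locally uniformly to a convex function $\alpha_k(s)\geq0$.

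If moreover $q_k\geq\sigma_n^2\varpi_n(s)$, where $\varpi_n\to\varpi$ locally uniformly, then $\|\Lambda W\|_2^2\,\alpha_k''\geq\varpi/\alpha_k$ on $\{\alpha_k>0\}$, in the sense of distributions.
\end{lemma}
\begin{proof}
By \eqref{xi'}, $\lambda_k/\ell_n$ is bounded in $H^1_{\mathrm{loc}}(\Sigma)$, which gives the convergence. If $A$ is $k$-negligible, then $A/\sigma_n^2\to0$ in $L^1_{\mathrm{loc}}(\Sigma)$. Indeed, for $0\leq\varphi\in C_c^\infty(\Sigma)$, an integration by parts gives
\[
\int|A|\varphi\,ds\lesssim\int_{\operatorname{supp}\varphi}\big(\eta+C_\eta(\eps+\sigma_n)\big)\eps^2ds.
\]
In particular, $b_k/\sigma_n\rightharpoonup\alpha_k'$. Fix a compact interval on which $\alpha_k>0$, and $\delta>0$. By Lemma \ref{l:force}, for $n$ large,
\[
\sum_{l\neq k}\lambda_k\partial_{\lambda_k}q_{kl}\geq q_k-C\sum_{l\in\cT,\ \lambda_l\leq\delta\ell_n}q_l.
\]
Apply \eqref{vir} with $\ell=\delta\ell_n$, on a slightly larger interval at whose endpoints $\eps\lesssim\sigma_n$. The integral in $s$ of the last sum is thus $O(\delta\sigma_n^2)+o(\sigma_n^2)$. Since $\frac d{ds}(b_k/\sigma_n)=(\ell_n/\lambda_k)\lambda_kb_k'/\sigma_n^2$, Proposition \ref{p:mod} gives the inequality for $\alpha_k''$. Taking $\varpi=0$, we see that $\alpha_k$ is convex on each component of $\{\alpha_k>0\}$. Being continuous and nonnegative, it is convex.
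\end{proof}

\section{Convergence of the modulation parameters}\label{s:conv}
In this section $\cB=\emptyset$, $P=\dot P=0$ and $\eps^2=\|(h,\partial_tu)\|_\cH^2+Q$. This background is admissible. Conservation of energy and \eqref{Eexp} give $\cE=0$ and $\eps^2\lesssim Q+\sum_kX_k^2$. By \eqref{Xint} and \eqref{vir}, for $t$ large, $t'>t$ and $\ell\geq0$,
\begin{equation}\label{key}
\int_t^{t'}\eps^2\lesssim\{\ell\eps+m\eps^2\}_{t,t'}+\int_t^{t'}\sum_{k\neq l,\ \min(\lambda_k,\lambda_l)>\ell}q_{kl}.
\end{equation}
We set $I(t):=\int_t^\infty\eps^2$ and $J(t):=\int_t^\infty\eps$.

\begin{proposition}\label{p:conv}
We have $I(t)\lesssim t^{-5}$ and $J(t)\lesssim t^{-2}$. Each $\lambda_k$ has a limit, and each $x_k$ has a limit $z_k$, with $|x_k-z_k|\lesssim t^{-2}$. Moreover, there is a partition $\{1,\dots,K\}=\cB\cup\cT$ such that $\lambda_k=o(t^{-2})$ for $k\in\cT$, and one of the following holds.
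\begin{itemize}
\item[(A)] $\cB$ has one element $j$, $\lambda_j$ has a positive limit, and $I,J$ decay exponentially.
\item[(B)] $|\cB|\geq2$, $\lambda_j\sim t^{-2}$ for $j\in\cB$, and the points $z_j$, $j\in\cB$, are distinct.
\end{itemize}
\end{proposition}
\begin{proof}
\textbf{Step 1: Convergence.} Let $D=\sum_k\lambda_k+\sum_{k,l}|x_k-x_l|$, and let $m_2$ be the second largest scale. We have $|D'|+|m_2'|\lesssim\eps$, and $\eps^2\gtrsim(m_2/D)^3$ by \eqref{qkl}.

Take $t_0$ large and $D_0=D(t_0)$. Let $[t_0,t_1)$ be the maximal interval on which $D_0/2<D<2D_0$. There $|(m_2^{5/2})'|\lesssim D_0^{3/2}\eps^2$. Let $t<t'$ be two points of this interval at which $\eps\leq\sigma\leq1$, and let $G=\int_t^{t'}\eps^2$. Then
\[
\ell:=\max_{[t,t']}m_2\lesssim D_0\sigma^{\frac23}+D_0^{\frac35}G^{\frac25}.
\]
For this $\ell$, the last term of \eqref{key} vanishes, and Young's inequality gives $G\lesssim D_0\sigma^{5/3}$. Hence the integral of $\eps$ over $[t_0,t_1)\cap\{\sigma/2<\eps\leq\sigma\}$ is $O(D_0\sigma^{2/3})$. Summing over dyadic $\sigma$,
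\[
\int_{t_0}^{t_1}\eps\lesssim D_0\sup_{t\geq t_0}\eps(t)^{\frac23}.
\]
For $t_0$ large, this forces $t_1=+\infty$. Thus the parameters converge, $D$ is bounded and $m_2\to0$. Taking $\sigma=\eps(t)$ and $t'\to+\infty$, we get
\begin{equation}\label{Ieps}
I\lesssim\eps^{\frac53}=(-I')^{\frac56}.
\end{equation}
This gives $I\lesssim t^{-5}$, and then $J\lesssim t^{-2}$ by the Cauchy--Schwarz inequality on dyadic intervals.

\textbf{Step 2: One scale has a positive limit.} In this case $m_2^{3/2}\lesssim\eps^2$, so $|(m_2^{7/4})'|\lesssim\eps^2$ and $m_2\lesssim I^{4/7}$. By \eqref{key}, $I\lesssim I^{4/7}\eps+\eps^2$. Hence $I\lesssim\eps^2=-I'$, and (A) holds.

\textbf{Step 3: A lower bound.} From now on, all the scales tend to $0$, so that $\lambda_k+|x_k-z_k|\lesssim J$. Let
\[
H(t)=\int_t^\infty\sum_{z_k\neq z_l}q_{kl},\qquad\text{so that}\qquad-H'\lesssim(m\,m_2)^{\frac32}\lesssim J^3.
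\]
We claim that $H\gtrsim t^{-5}$. Let $k\neq l$ with $z_k=z_l$, and let $n=\min(\lambda_k,\lambda_l)$. On $[t,\infty)$ we have $\eps^2\gtrsim(n/J(t))^3$, hence $n^{5/2}\lesssim J(t)^{3/2}I(t)$ as in Step 1. Using \eqref{key} with $\ell=CJ^{3/5}I^{2/5}$ and Young's inequality, we obtain $I\lesssim J\eps^{5/3}+H$.

So at each time either $\eps\lesssim\eps^2(J/I)^{3/5}$, or $I\lesssim H$. In the latter case we use $\eps\lesssim\eps^2I^{-3/5}$, which is \eqref{Ieps}. Since $\eps^2=-I'$, and $J$, $H$ are nonincreasing, integration gives
\[
J\lesssim J^{\frac35}I^{\frac25}+H^{\frac25}.
\]
As $I=o(J)$, it follows that $J\lesssim H^{2/5}$. Thus $H>0$ and $-H'\lesssim H^{6/5}$, which proves the claim.

\textbf{Step 4: The partition.} For any $T_n\to+\infty$, Lemma \ref{l:cvx} applies with $t_n=0$, $\tau_n=T_n$, $\ell_n=T_n^{-2}$ and $\Sigma=(0,\infty)$. The limits $\alpha_k(s)$ are convex and $O(s^{-2})$, hence nonincreasing. Let $\alpha_*(s)$ be the second largest of them. By Step 3,
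\[
s^{-5}\lesssim\int_s^\infty r^{-3}\alpha_*(r)^{\frac32}dr\lesssim s^{-2}\alpha_*(s)^{\frac32}.
\]
Thus $\alpha_*\gtrsim s^{-2}$. Since $q_{kl}\gtrsim(\lambda_k\lambda_l)^{3/2}$, Lemma \ref{l:cvx} gives $\alpha_k''\geq c\alpha_k^{1/2}$ on $[1,2]\cap\{\alpha_k>0\}$, with $c>0$ independent of $(T_n)$.

Suppose that $\alpha_k(2)>0$. Then $\alpha_k(s)\geq c\int_s^2(r-s)\alpha_k(r)^{1/2}dr$ on $[1,2]$. So the positive number $\iota=\inf_{[1,2)}\alpha_k(s)(2-s)^{-4}$ satisfies $\iota\geq c\iota^{1/2}/12$, and $\alpha_k(1)\geq c_0:=(c/12)^2$.

In other words, $\alpha_k(1)<c_0$ implies $\alpha_k=0$ on $[2,\infty)$. By compactness, for every $\delta\in(0,c_0/2)$ and $T$ large, $T^2\lambda_k(T)\leq c_0/2$ implies $t^2\lambda_k(t)\leq\delta$ on $[2T,4T]$. By iteration, either $t^2\lambda_k\to0$ or $\liminf t^2\lambda_k\geq c_0/2$. This defines $\cT$ and $\cB$. We have $|\cB|\geq2$ because $\alpha_*>0$. Two indices of $\cB$ cannot have the same limit point, by \eqref{qkl} and Lemma \ref{l:dec}.
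\end{proof}

From now on, $\cB$ and $\cT$ are given by Proposition \ref{p:conv}, and the function $\eps$ of this section is denoted by $\eps_0$.

\section{Energy estimate near the large bubbles}\label{s:en}
In this section we assume (B). The set $\cT$ may be empty, in which case $m=Q=0$. For $j\in\cB$ we keep the parameters $\xi_j$ of Section \ref{s:conv}, which satisfy
\begin{equation}\label{ortj}
\la u-W_j,(Y_a)_{\xi_j}\ra=0,\qquad|\xi'|:=\sum_{j\in\cB}|\xi_j'|\lesssim\eps_0.
\end{equation}
Sums in $j$ run over $\cB$. Let $10d$ be the smallest nonzero distance between the points $z_1,\dots,z_K$. Let $0\leq\chi_j\leq1$ be smooth, equal to $1$ on $B(z_j,d)$ and supported in $B(z_j,2d)$. We set
\[
B_j:=B(z_j,3d),\qquad\cW:=\sum_j\mathbf 1_{B_j}W_j,\qquad\rho:=t^{-2}+\min_j|x-z_j|.
\]
On $B_j$ we have $W_j\sim t^{-3}\rho^{-3}$. An index $k\in\cT$ is called \emph{near} if $z_k=z_j$ for some $j\in\cB$, and \emph{far} otherwise. Then $U(z_k)\sim t^3$ in the first case, and $U(z_k)\sim t^{-3}$ in the second. By \eqref{qkl}, $q_k\gtrsim\lambda_k^{3/2}U(z_k)$. Since $m=o(t^{-2})$, we have for any background
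\begin{equation}\label{meps}
t^{-3}m^{\frac32}\lesssim Q,\qquad m^{\frac32}=o(\eps),\qquad m\eps=o(t\eps^2).
\end{equation}
Splitting the integrals at $|x-x_k|=d$, we see that \eqref{H1} holds as soon as
\begin{equation}\label{crit}
\|v\|_{\frac{10}3}\lesssim t^{-3},\qquad\sup_{B(z_k,2d)}|v|=o(U(z_k))\quad\text{for }k\in\cT.
\end{equation}
If $|P|\lesssim t^3$ on bounded sets, the same splitting and \eqref{pw1} give, for any function $\psi$,
\begin{equation}\label{split}
\int|\psi R_P(w)|\lesssim\|\psi\|_{\frac{10}3}\eps^2+\sum_{k\in\cT}\int_{B(x_k,d)}|\psi|\big(W_k^{\frac73}+tW_k^2\big).
\end{equation}
Note that $\int(W_k^{7/3}+tW_k^2)\lesssim\lambda_k^{3/2}$.

\subsection{The refined background}
Let $G=\sum_j[\Delta,\chi_j]W_j$ and $(\phi,\partial_t\phi)=\cS(0,G)$. We define
\[
P:=\sum_j\chi_jW_j+\phi,\qquad\dot P:=\sum_{j,a}\beta_j^aZ_{j,a}+\partial_t\phi,\qquad Z_{j,a}:=\chi_j\partial_aW_j.
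\]
The $C^1$ functions $\beta_j^a$ are determined by $\la\dot w,Z_{j,a}\ra=0$. This is possible since the Gram matrix of the $Z_{j,a}$ is a constant invertible diagonal matrix up to $O(t^{-2})$. Omitting the indices,
\begin{equation}\label{r12}
r_1=\sum(\beta-\xi')Z,\qquad r_2=\cR-\sum\beta'Z-\sum\beta\,\partial_tZ,
\end{equation}
where $\cR:=f(P)-\sum_j\chi_jf(W_j)$. We modulate the bubbles of $\cT$ as in Section \ref{s:mod}, and we set, for a large constant $C_0$,
\[
\eps^2:=\|(h,\dot w)\|_\cH^2+Q+t^{-10},\qquad I(t):=\int_t^\infty\eps^2,\qquad\bar\eps(t):=\int_t^{t+C_0}\eps.
\]

The source $G$ has a fixed compact support, and $|\nabla^nG|\lesssim t^{-3}$, $|\nabla^n\partial_tG|\lesssim t^{-1}|\xi'|$. So \eqref{Kir} gives
\begin{equation}\label{phi}
|\nabla^n\phi|\lesssim\frac{(t+|x|)^{-3}}{\la x\ra^2},\qquad|\partial_t\phi|\lesssim\frac1{t\la x\ra^2}\int_{s\geq t,\ |s-t-|x||\leq C}|\xi'(s)|ds\lesssim\frac{t^{-7/2}}{\la x\ra^2}.
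\end{equation}
Let $\phi_0=(-\Delta)^{-1}G$. It equals $\sum_j(1-\chi_j)W_j$ up to $O(t^{-7})$ in $\dot H^1\cap L^\infty$. We have $(\phi-\phi_0,\partial_t\phi)=\cS(-\partial_t\phi_0,0)$, and $\|\partial_t\phi_0\|_{\dot H^1}\lesssim t^{-1}\eps_0$. On a bounded set, the Huygens principle also gives
\[
(\phi-\phi_0)(t)=\int_0^C\frac{\sin(\tau\sqrt{-\Delta})}{\sqrt{-\Delta}}\big(G(t+\tau)-G(t)\big)d\tau.
\]
Consequently,
\begin{equation}\label{vest}
\|(v,\partial_t\phi)\|_\cH\lesssim t^{-3},\qquad|v|\lesssim t^{-\frac72}\ \text{ on bounded sets}.
\end{equation}
In particular \eqref{crit} holds, and $P\sim W_j$, $|\nabla^nP|\lesssim\rho^{-n}W_j$ on $B_j$. By \eqref{hbest}, $\eps+|\beta|\lesssim\eps_0+t^{-3}$, so that $I\lesssim t^{-5}$.

Let $\varsigma:=t^{-7}\la x\ra^{-14/3}$. Since $|P-W_j|\lesssim t^{-3}$ on $B_j$, and $\cR=f(\phi)$ outside these balls,
\begin{equation}\label{Rest}
|\cR|\lesssim t^{-2}\cW+\varsigma,\qquad|Z|+|(\Delta+f'(P))Z|\lesssim t^2\cW,\qquad|\partial_tZ|\lesssim t^4|\xi'|\cW.
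\end{equation}
Next we use $W_k\lesssim\lambda_k^{3/2}|x-x_k|^{-3}$. If $k$ is near, it gives $\int\cW W_k\lesssim t^{-4}q_k$ and $\int\cW^{4/3}W_k\lesssim t^{-3}q_k$. If $k$ is far, both integrals are $O(t^{-3}\lambda_k^{3/2})$. Moreover, $\|\cW+\cW^{4/3}\|_{10/7}\lesssim t^{-3}$. Hence
\begin{equation}\label{pair}
\begin{gathered}
\int(\cW+\cW^{\frac43})|w|\lesssim t^{-3}\eps,\qquad\int\varsigma|w|\lesssim t^{-7}\eps,\\
\int\cW W_k\lesssim q_k,\qquad\int\cW W_k=o(t^{-4}),\qquad\int\varsigma W_k=o(q_k).
\end{gathered}
\end{equation}
By \eqref{pw1} and \eqref{qkl}, we also have
\begin{equation}\label{WR}
\int\cW|R_P(w)|\lesssim\sum_jX_j^2+Q+o(\eps^2).
\end{equation}

\begin{lemma}\label{l:big}
The background $(P,\dot P)$ is admissible, and
\begin{equation}\label{beta}
|\beta|\lesssim t^{-3},\qquad|\beta'|\lesssim t^{-4}+t^2\eps^2,\qquad|\xi'-\beta|\lesssim\eps.
\end{equation}
For $j\in\cB$, the functions $X_j^2$ and $|\xi_j'-\beta_j|^2$ are $j$-negligible.
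\end{lemma}
\begin{proof}
We differentiate $\la\dot w,Z_{j,a}\ra=0$. By \eqref{weq} and \eqref{Rest}--\eqref{WR},
\begin{equation}\label{betaeq}
\sum_b(\beta_j^b)'\la Z_{j,b},Z_{j,a}\ra=\Big\la\cR-\sum_b\beta_j^b\partial_tZ_{j,b},Z_{j,a}\Big\ra+O\big(t^{-1}\eps+t^2\eps^2+t^2|\xi'|\eps\big).
\end{equation}
Thus $|\beta'|\lesssim t^{-4}+t^2\eps_0^2$, and $|\beta|\lesssim t^{-3}$ by integration. On the support of $(Y_a)_{\xi_j}$ we have $u-W_j=\phi+w$. So differentiating \eqref{ortj} gives
\begin{equation}\label{xij}
(\xi_j^a)'-\beta_j^a=\la\dot w,(Y_a)_{\ul{\xi_j}}\ra+O\big(|\xi'|\eps+t^{-8}\big)=\la\dot w,(Y_a)_{\ul{\xi_j}}\ra+o(\eps).
\end{equation}
Returning to \eqref{betaeq}, we obtain \eqref{beta}. It follows that
\[
|r_1|\lesssim t^2\eps\cW,\qquad|r_2|\lesssim(t^{-2}+t^4\eps^2)\cW+\varsigma.
\]
These bounds imply \eqref{H2}, by \eqref{pair} and because $\int W_jW_k=o(\lambda_j\lambda_k)$ when $\lambda_k=o(\lambda_j)$.

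We now apply Lemma \ref{l:RAGE} to the index $j$, with $\tilde{\mathbf l}=\la w,\lambda_j^{-2}\varphi_{\xi_j}\ra+\la\dot w,\lambda_j^{-1}\psi_{\xi_j}\ra$. By \eqref{ortj}, $\la g,Y_a\ra=O(t^{-6}+Q)=o(\eps)$. In $\lambda_j\tilde{\mathbf l}'$, the motion of the parameters contributes $O(|\xi'|\eps)$. We have $\la r_1,\varphi_{\ul{\xi_j}}\ra=o(\eps)$ since $\varphi\perp\cN$, and $\la r_2,\psi_{\xi_j}\ra=O(t^{-6}+\eps^2)$. Finally,
\[
\la\Delta w+f(P+w)-f(P),\psi_{\xi_j}\ra=-\la g,L\psi\ra+O(Q)+o(\eps).
\]
So \eqref{weak} holds, and $X_j^2$ is $j$-negligible. Since $\la\dot w,Z_{j,a}\ra=0$, we have $\la\dot g,N_a\ra=o(\eps)$. The last claim then follows from \eqref{xij} and Lemma \ref{l:RAGE}.
\end{proof}

\subsection{The energy estimate}
\begin{proposition}\label{p:en}
We have $I(t)\lesssim t^{-9}$ and $|\xi'-\beta|\lesssim t^{-7/2}$.
\end{proposition}
\begin{proof}
\textbf{Step 1: The last two terms of \eqref{Eder}.} By \eqref{Rest} and \eqref{pair},
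\[
|\la w,(\Delta+f'(P))r_1\ra|\lesssim t^{-1}\eps|\xi'-\beta|.
\]
By \eqref{phi} and \eqref{beta}, $|\partial_t\phi|\lesssim t^{-4}+t^{-1}\bar\eps$ on the balls $B(z_k,3d)$, $1\leq k\leq K$. We use \eqref{WR} for $\sum\beta Z$, and \eqref{split}, \eqref{meps} for $\partial_t\phi$. This gives
\[
t|\la\dot P,R_P(w)\ra|\lesssim\sum_jX_j^2+Q+o(\eps^2+\bar\eps^2).
\]

\textbf{Step 2: The first term.} Let $\Pi$ be the $L^2$ projection on the span of the $Z_{j,a}$, and
\[
\Psi=(1-\Pi)\Big(\cR-\sum_{j,a,b}\beta_j^a\beta_j^b\chi_j\partial_a\partial_bW_j\Big).
\]
Since $\Pi\dot w=0$ and $(1-\Pi)r_1=0$,
\[
\la\dot w,r_2\ra=\la w,\Psi\ra'-\la w,\partial_t\Psi\ra+O(t^{-1}\eps|\xi'-\beta|).
\]
We have $|\Psi|\lesssim t^{-2}\cW+\varsigma$, so $|\la w,\Psi\ra|\lesssim t^{-5}\eps$. Next, $|\partial_t\cR|\lesssim(|\xi'|+t|\partial_t\phi|)\cW+\varsigma$. Hence the terms of $\partial_t\Psi$ which do not contain $\beta'$ are $O((t^{-3}+\eps+\bar\eps)\cW+\varsigma)$.

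The other terms are multiples of the functions $\zeta=t^{-2}(1-\Pi)\chi_j\partial_a\partial_bW_j$, with coefficients $O(t^{-1}|\beta'|)=O(t^{-5}+t\eps^2)$. Here $|\zeta|\lesssim t^2\cW$ and $|\partial_t\zeta|\lesssim(t+t^4\eps)\cW$. By \eqref{pair},
\[
|\la w,\zeta\ra|\lesssim t^{-1}\eps,\qquad|\la w,\zeta\ra'|\lesssim\eps+t\eps^2.
\]
Integrating these two bounds over $[t,t+1]$ and using $I\lesssim t^{-5}$, we also get $|\la w,\zeta\ra|\lesssim t^{-5/2}$. Altogether,
\[
|\la w,\partial_t\Psi\ra|\lesssim t^{-6}\eps+t^{-\frac32}(\eps^2+\bar\eps^2).
\]

\textbf{Step 3: Integration.} We have proved that
\[
t\big|(\cE-\la w,\Psi\ra)'\big|\lesssim t^{-5}\eps+Q+\sum_j\big(X_j^2+\eps|\xi_j'-\beta_j|\big)+o(\eps^2+\bar\eps^2).
\]
The $j$-th term of the sum is $j$-negligible. If $|\cC|\lesssim\eps^2$, then $t^{-1}\lambda_j\cC'=(t^{-1}\lambda_j\cC)'+o(t^{-1}\eps^2)$. Integrating from $+\infty$, we get for every $\eta>0$ and $t$ large
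\[
|\cE(t)|\lesssim\eta\eps(t)^2+C_\eta t^{-10}+\int_t^\infty\big(Q+\eta\eps^2+\eta\bar\eps^2\big)\frac{ds}s.
\]
A second integration gives $\int_t^\infty|\cE|\lesssim\eta I+C_\eta t^{-9}+\int_t^\infty Q$. By \eqref{Eexp}, $\eps^2\lesssim|\cE|+Q+\sum_{k=1}^KX_k^2+t^{-10}$. We integrate this too, and use \eqref{Xint} and \eqref{vir} with $\ell=t'=+\infty$. For $\eta$ small, we obtain by \eqref{meps}
\[
I\lesssim t^{-9}+m\eps+t^{-2}\eps^2=t^{-9}+o(-tI').
\]
Thus $(t^{10}I)'\leq C$ for $t$ large, and $I\lesssim t^{-9}$.

\textbf{Step 4: The pointwise bound.} The derivative of \eqref{ortj} is a system $A\xi_j'=(\la\partial_tu,(Y_a)_{\ul{\xi_j}}\ra)_a$, where $A=\mathrm{Id}+O(\eps)$ and $|A'|\lesssim t^2(t^{-3}+\eps)$. Since $\partial_t^2u=\Delta(u-W_j)+f(u)-f(W_j)$, the derivative of the right side is $O(t^2\eps+t^2(t^{-3}+\eps)^2)$. As $\eps\geq t^{-5}$, we find $|\xi''|+|\beta'|\lesssim t^2\eps$. Hence $|\xi'-\beta|^2\lesssim\int_t^\infty s^2\eps^2ds\lesssim t^{-7}$.
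\end{proof}

By \eqref{phi}, it follows that
\begin{equation}\label{Pdot}
|\xi'|\lesssim t^{-3},\qquad|r_1|\lesssim t^{-\frac32}\cW,\qquad|\dot P|\lesssim t^{-1}\cW+t^{-4}\la x\ra^{-2}.
\end{equation}

\section{Nonexistence of small bubbles}\label{s:small}
In this section we prove that $\cT=\emptyset$.

In case (B), we keep $P$, $\dot P$, $r_1$, $r_2$ from Section \ref{s:en}. We write $\eps_1$ for the function $\eps$ of that section, and we set $\chi=\sum_j\chi_j$.

In case (A), we take for $P=U=W_j$ the limit of the large bubble, and we set $\dot P=r_1=r_2=0$, $\chi=1$, $d=1$. Then $U(z_k)\sim1$, and \eqref{meps}, \eqref{split} and the criterion \eqref{crit} remain valid.

Let $M=M(t)$ be the convolution with a smooth, radial, nonnegative, compactly supported mollifier at scale $\delta t^{-2}$, where $\delta>0$ is a small constant. We define a potential and a symmetric operator by
\[
V:=\chi f'(P),\qquad\cK:=MVM.
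\]
We will write $u=p+w$, where
\begin{equation}\label{pw}
\partial_t^2p=\Delta p+f(p)+\cK w,\qquad\partial_t^2w=\Delta w+f(p+w)-f(p)-\cK w.
\end{equation}
The source in the first equation is smooth in $x$. In the second equation, $\cK$ almost cancels the potential of the large bubbles.

\subsection{Construction of the regular part}
\begin{proposition}\label{p:reg}
Let $\delta$ be small enough. For $t\geq T_0$ large, the first equation of \eqref{pw}, with $w=u-p$, has a solution $(p,\partial_tp)=(P+\gamma,\dot P+\dot\gamma)$ such that
\begin{equation}\label{gam}
\|\vec\gamma\|_\cH\lesssim t^{-\frac72},\qquad\|\dot\gamma\|_{\frac{10}3}\lesssim t^{-\frac32},\qquad\|\gamma\|_\infty\lesssim t^{-\frac12}.
\end{equation}
Moreover, for $k\in\cT$, we have on $B(z_k,2d)$
\begin{equation}\label{gamk}
|\gamma|=o(U(z_k)),\qquad|\dot\gamma|\leq t^{-1}U(z_k)+\Gamma_k,\qquad\int_T^\infty\Gamma_k(t,x(t))dt\lesssim T^{-3}.
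\end{equation}
Here $\Gamma_k\geq0$, and the last bound is uniform over the $C^1$ curves in $B(z_k,2d)$ with $|x'|\leq\frac12$.
\end{proposition}
\begin{proof}
Let $w_1=u-P$. We look for a solution of
\begin{equation}\label{fix}
\vec\gamma=\cS\big(r_1,\ f(P+\gamma)-f(P)-\cK\gamma+\cK w_1+r_2\big).
\end{equation}
Suppose that $P>0$ and $|\nabla^nP|\lesssim\rho^{-n}P$ for $n\leq2$. Writing $R_P(\gamma)=P^{7/3}R_1(\gamma/P)$, we get
\begin{equation}\label{Rder}
|\nabla^nR_P(\gamma)|\lesssim(P+|\gamma|)^{\frac13}\sum_{a+b\leq n}\rho^{a+b-n}|\nabla^a\gamma||\nabla^b\gamma|,\qquad n\leq2.
\end{equation}
We will also use the identity $V-\cK=(1-M)V+MV(1-M)$.

\textbf{Step 1: Case (A).} Here \eqref{Rder} holds with $\rho=1$. For $\|\nabla\gamma\|_{H^2}\leq1$, the Sobolev inequalities give
\[
\|(V-\cK)\gamma\|_{H^2}\lesssim t^{-2}\|\nabla\gamma\|_{H^2},\qquad\|R_P(\gamma)\|_{H^2}\lesssim\|\nabla\gamma\|_{H^2}^2.
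\]
Since $\|W_k\|_2\sim\lambda_k$, we have $\|\cK w_1\|_{H^2}\lesssim t^4(\eps_0+\int_t^\infty\eps_0)$. Its integral over $[t,\infty)$ is $O(e^{-2ct})$ for some $c>0$. Thus, for $T_0$ large, the right side of \eqref{fix} preserves the set $\{\|(\nabla\gamma,\dot\gamma)(t)\|_{H^2}\leq e^{-ct}\}$. It is a contraction on this set for the norm $\sup_te^{ct}\|\vec\gamma\|_\cH$. This gives \eqref{gam} and the bound on $\gamma$ in \eqref{gamk}.

For $G_0=0$, Lemma \ref{l:free}(2) and the inequalities of Cauchy--Schwarz, Hardy and Rellich give
\begin{equation}\label{curve}
\int_T^\infty|\dot\gamma(t,x(t))|dt\lesssim\int_T^\infty s^{\frac12}\|\nabla^2G_1(s)\|_2\,ds.
\end{equation}
So we can take $\Gamma_k=|\dot\gamma|$. Note for later use that the factor $s^{1/2}$ can be dropped if $G_1$ has a fixed compact support.

\textbf{Step 2: Case (B), the norms.} By \eqref{beta}, we can write $\beta'=\beta^\flat+\beta^\sharp$ with $|\beta^\flat|\lesssim t^{-4}$ and $|\beta^\sharp|\lesssim t^2\eps_1^2$. By \eqref{r12}, the source in \eqref{fix} is $G^1+(0,G^2)+(0,G^3)$, where
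\begin{gather*}
G^1=\big(r_1,\ (V-\cK)\gamma+\cK w_1+r^\flat\big),\qquad r^\flat=\chi\cR-\sum\beta^\flat Z-\sum\beta\,\partial_tZ,\\
G^2=\chi R_P(\gamma)-\sum\beta^\sharp Z,\qquad G^3=(1-\chi)\Big(f(P+\gamma)-\sum_j\chi_jf(W_j)\Big).
\end{gather*}
The sources $G^1$ and $G^2$ are supported in the balls $B_j$. For all $n$,
\begin{equation}\label{symb}
|\nabla^nr_1|\lesssim t^2\eps_1\rho^{-n}\cW,\qquad|\nabla^nr^\flat|\lesssim t^{-2}\rho^{-n}\cW,\qquad|\nabla^nV|\lesssim t^{-4}\rho^{-4-n}.
\end{equation}
For $T\in\{T_0,2T_0,4T_0,\dots\}$, let $\Omega_T=\{t\geq T_0,\ T\leq t+|x|\leq2T\}$. We denote by $Z(\Omega_T)$ the norm $Z$ with all the integrals restricted to $\Omega_T$, and we set
\[
[\vec\gamma]_n:=\sup_TT^{\frac72-2n}\|\nabla^n\vec\gamma\|_{Z(\Omega_T)},\qquad[\vec\gamma]:=[\vec\gamma]_0+[\vec\gamma]_1+[\vec\gamma]_2.
\]
The Sobolev inequality on balls of radius $T^{-2}$ shows that, on $\Omega_T$,
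\begin{equation}\label{sob}
|\gamma|\lesssim T^{-\frac12}[\vec\gamma],\qquad|\dot\gamma|\lesssim T^{\frac32}\big([\vec\gamma]+[\vec\gamma]_3\big).
\end{equation}

\textbf{Step 3: The source $G^1$.} For $G$ supported in the balls $B_j$, let
\[
\|G\|_*:=\sup_TT^{\frac92}\big\|\rho|\nabla G_0|+|G_0|+\rho|G_1|\big\|_{L^2([T,2T]\times\RR^5)}.
\]
We decompose $G$ into the pieces where $t\in[T,2T]$ and $\rho\sim R$, with $R\gtrsim T^{-2}$ dyadic, and we apply Lemma \ref{l:free}(1). By the Huygens principle, such a piece only affects the region $T-C\leq t+|x|\leq2T+C$. Hence
\[
[\cS G]_n\lesssim\|t^{-2n}\nabla^nG\|_*.
\]
We have $\|\cW\|_2\lesssim t^{-2}$, $\|\rho\cW\|_2\lesssim t^{-3}$, $\rho V\lesssim U^{2/3}$ and $\|U^{2/3}w_1\|_2\lesssim\eps_1$. All these weights vary slowly at the scale of $M$. By \eqref{symb} and Proposition \ref{p:en}, the terms $r_1$, $r^\flat$ and $\cK w_1$ contribute at most $C_\delta$ to $\|t^{-2n}\nabla^nG^1\|_*$, for $n\leq3$.

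Next,
\[
\|\rho(V-\cK)\gamma\|_2\lesssim\delta t^{-6}\big\|\rho^{-3}|\nabla\gamma|+\rho^{-4}|\gamma|\big\|_{L^2(\cup B_j)}.
\]
The norm of the right side in $L^2(T,2T)$ is at most $C\delta T^{-6}\sum_RR^{-5/2}T^{-7/2}[\vec\gamma]_0\lesssim\delta T^{-9/2}[\vec\gamma]_0$. Since $\nabla$ commutes with $M$, the derivatives of order $n\leq2$ are treated in the same way by the Leibniz rule. For $n=3$ we estimate $V\gamma$ and $\cK\gamma$ separately, which only involves three derivatives of $\gamma$. We obtain
\begin{equation}\label{G1}
[\cS G^1]\leq C_\delta+C\delta[\vec\gamma],\qquad[\cS G^1]_3\leq C_\delta(1+[\vec\gamma]),
\end{equation}
with $C$ independent of $\delta$.

\textbf{Step 4: The fixed point.} Assume that $[\vec\gamma]\leq2C_\delta$. We estimate the products in \eqref{Rder} in $L^\infty L^{10}\times L^2L^5\times L^2L^5$. Together with $\int_T^\infty|\beta^\sharp|\lesssim T^{-7}$, this gives
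\begin{equation}\label{G2}
\|\nabla^nG^2\|_{L^1L^2(\Omega_T)}\lesssim T^{-7+2n},\qquad n\leq2.
\end{equation}
Let $\bar P=T^{-3}\la x\ra^{-2}$. By \eqref{phi}, we have on $\Omega_T$
\[
|\nabla^nG^3|\lesssim(\bar P+|\gamma|)^{\frac13}\sum_{a+b\leq n}(\bar P+|\nabla^a\gamma|)(\bar P+|\nabla^b\gamma|).
\]
The first factor is $O(T^{-1})$ in $L^\infty L^{10}$, and $\|\bar P\|_{L^2L^5(\Omega_T)}\lesssim T^{-5/2}$. We use the same H\"older inequality, except for the term containing $\bar P|\nabla^2\gamma|$. This one is estimated in $L^\infty L^\infty\times L^1L^\infty\times L^\infty L^2$. We get
\begin{equation}\label{G3}
\|\nabla^nG^3\|_{L^1L^2(\Omega_T)}\lesssim T^{-6},\ T^{-5},\ T^{-\frac72}\qquad\text{for }n=0,1,2\text{ respectively}.
\end{equation}
A source in $\Omega_T$ only affects the region $t+|x|\leq2T$. Let $\vec\gamma^{\,2}=\cS(0,G^2+G^3)$. By \eqref{Str} and summation,
\begin{equation}\label{gam2}
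[\vec\gamma^{\,2}]\lesssim T_0^{-\frac52},\qquad\|\gamma^2(t)\|_\infty\lesssim\|\gamma^2(t)\|_{\dot H^2}^{\frac12}\|\gamma^2(t)\|_{\dot H^3}^{\frac12}\lesssim t^{-4}.
\end{equation}
So, for $\delta$ small and $T_0$ large, the right side of \eqref{fix} preserves the ball $[\vec\gamma]\leq2C_\delta$. The same estimates with $n=0$ show that it is Lipschitz for $[\cdot]_0$, with constant $C\delta+O(T_0^{-7/2})$. The ball is complete for this norm, by weak lower semicontinuity. We obtain a fixed point $\vec\gamma=\vec\gamma^{\,1}+\vec\gamma^{\,2}$, where $\vec\gamma^{\,1}=\cS G^1$. Summing over $T\gtrsim t$ and using \eqref{sob}, we get \eqref{gam}.

\textbf{Step 5: Proof of \eqref{gamk}.} By \eqref{curve}, \eqref{G2} and \eqref{G3}, $|\dot\gamma^2|$ satisfies the bound required of $\Gamma_k$. If $k$ is near, then $U(z_k)\sim t^3$, while $|\gamma|\lesssim1$ and $|\dot\gamma^1|\lesssim t^{3/2}$ by \eqref{sob} and \eqref{G1}. So we take $\Gamma_k=|\dot\gamma^2|$.

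Let now $k$ be far, and let $\Theta(t)=\|G^1_0\|_{W^{3,1}}+\|G^1_1\|_{W^{2,1}}$. By \eqref{symb} and \eqref{pair},
\[
\Theta\lesssim t\eps_1+t^{-5}\log t+t^{-4}\int_{\cup B_j}\big(\rho^{-4}|\nabla^2\gamma|+\rho^{-5}|\nabla\gamma|+\rho^{-6}|\gamma|\big).
\]
In $L^2(T,2T)$, the region $\rho\sim R$ contributes $O((T^2R^{-1}+R^{-2})T^{-7/2})$ to the last integral. Hence $\|\Theta\|_{L^2(T,2T)}\lesssim T^{-7/2}$.

The ball $B(z_k,2d)$ is at distance at least $d$ from the support of $G^1$. By \eqref{Kir} and the trace inequality for $W^{1,1}$, we have on this ball $|\gamma^1|\lesssim\int_t^{t+C}\Theta\lesssim t^{-7/2}$. With \eqref{gam2}, this gives $|\gamma|=o(t^{-3})$. By Lemma \ref{l:free}(2), $\int_T^\infty|\dot\gamma^1(t,x(t))|dt\lesssim\int_T^\infty\Theta\lesssim T^{-3}$. So we take $\Gamma_k=|\dot\gamma|$.
\end{proof}

\subsection{The energy of the small bubbles}
Assume that $\cT\neq\emptyset$. We apply Section \ref{s:mod} a last time, with the background $(p,\partial_tp)$. Thus $w=u-p$, and the two error terms in \eqref{weq} are now $0$ and $-\cK w$. We set
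\[
\eps^2:=\|(h,\partial_tw)\|_\cH^2+Q,\qquad I(t):=\int_t^\infty\eps^2,\qquad\bar m(t):=\sup_{s\geq t}m(s).
\]
By \eqref{hbest}, \eqref{gam} and Propositions \ref{p:conv} and \ref{p:en}, $I\lesssim t^{-6}$.

We have $U^{2/3}\lesssim t^2$ and $\|(1-M)h\|_2+t\|(\partial_tM)h\|_2\lesssim\delta t^{-2}\eps$. For $k\in\cT$, Minkowski's inequality and \eqref{qkl} give
\[
\|U^{\frac23}MW_k\|_2+t\|U^{\frac23}(\partial_tM)W_k\|_2\lesssim\|U^{\frac23}W_k\|_2\lesssim\eps^{\frac43}.
\]
Therefore, with a constant independent of $\delta$,
\begin{equation}\label{Mw}
\|U^{\frac23}(Mw-h)\|_2+t\|U^{\frac23}(\partial_tM)w\|_2\lesssim\delta\eps.
\end{equation}
Since $V\lesssim U^{4/3}$, we also get $\int W_k|\cK w|\leq\int V|Mw|MW_k\lesssim\eps^{7/3}$. Together with \eqref{crit}, \eqref{vest} and Proposition \ref{p:reg}, this shows that the background is admissible.

\begin{lemma}\label{l:last}
Let $e:=t^{-3}\bar m^{3/2}$ and $H:=Q+\sum_{k\in\cT}X_k^2$. If $\delta$ is small enough, then $\eps^2\lesssim H+e$.
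\end{lemma}
\begin{proof}
Let $\tilde\cE=\cE+\frac12\la\cK w,w\ra$. By \eqref{Mw}, $\la\cK w,w\ra=\frac73\sum_{j\in\cB}X_j^2+O(\delta\eps^2)$. So \eqref{Eexp} gives, with constants independent of $\delta$,
\begin{equation}\label{Etil}
\eps^2\lesssim|\tilde\cE|+H,\qquad|\tilde\cE|\lesssim\eps^2.
\end{equation}
By \eqref{Eder},
\[
\tilde\cE'=-\la\dot P+\dot\gamma,R_p(w)\ra+\frac12\int\partial_tV(Mw)^2+\int V\,Mw\,(\partial_tM)w.
\]
We have $\partial_tV=\chi f''(P)(\dot P-r_1)$. By \eqref{Pdot} and \eqref{Mw}, the sum of the last two terms is
\[
\frac12\int\chi\dot Pf''(P)h^2+O(\delta\eps^2/t).
\]
Since $f''$ is H\"older continuous, $|R_p(w)-\frac12f''(P)w^2|\lesssim(|\gamma|+|w|)^{1/3}w^2$. We have $|\chi\dot P|\lesssim U/t$, and $\gamma$ satisfies \eqref{crit}, hence \eqref{H1}. Thus
\[
\la\chi\dot P,R_p(w)\ra=\frac12\int\chi\dot Pf''(P)h^2+O(Q/t)+o(\eps^2/t),
\]
and the two main terms cancel. To the remaining part $(1-\chi)\dot P+\dot\gamma$ we apply \eqref{split}, with \eqref{Pdot}, \eqref{gam} and \eqref{gamk}. We obtain
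\[
|\tilde\cE'|\lesssim\frac{\delta\eps^2+Q}t+\Gamma,\qquad\Gamma(t):=\sum_{k\in\cT}\int_{|y|\leq d}\Gamma_k(t,x_k(t)+y)\big(W_{\lambda_k,0}^{\frac73}+tW_{\lambda_k,0}^2\big)(y)\,dy,
\]
where the constant in front of $\delta\eps^2$ does not depend on $\delta$.

For $t\in[T,2T]$, we have $W_{\lambda_k,0}(y)\lesssim\min(|y|^{-3/2},\bar m(T)^{3/2}|y|^{-3})$. We integrate first in $t$, along the curves $x_k(t)+y$. By \eqref{gamk},
\[
\int_T^{2T}\Gamma\lesssim T^{-3}\big(\bar m(T)^{\frac32}+T\bar m(T)^2\big)\lesssim e(T).
\]
By \eqref{Etil}, for $\delta$ small, $|\tilde\cE'|\leq|\tilde\cE|/(2t)+CH/t+C\Gamma$. Also, $t^{1/2}\tilde\cE\to0$ along a sequence, since $I\lesssim t^{-6}$. Gronwall's lemma gives
\begin{equation}\label{Gron}
|\tilde\cE(t)|\lesssim e(t)+\int_t^\infty\frac{H(s)}{\sqrt{st}}ds\lesssim e(t)+\frac{I(t)}t.
\end{equation}
Integrating the first inequality and using \eqref{Etil}, we find $I\lesssim te+\int_t^\infty H$. By \eqref{Xint} and \eqref{vir}, it follows that $I\lesssim te+m\eps$. So \eqref{Gron} and \eqref{meps} give $|\tilde\cE|\lesssim e+o(\eps^2)$, and we conclude by \eqref{Etil}.
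\end{proof}

\begin{proposition}\label{p:none}
The set $\cT$ is empty. In particular, case \textup{(A)} does not occur.
\end{proposition}
\begin{proof}
Suppose that $\cT\neq\emptyset$, and let $\tau(t)=m(t)^{1/4}t^{3/2}=o(t)$.

\textbf{Step 1: Choice of the times.} Call $t$ a record time if $m(t)=\bar m(t)$. There are arbitrarily large record times, since $0<m\to0$. We claim that for every $A>0$, there are arbitrarily large record times with $\bar m(t-A\tau(t))\leq2m(t)$.

Otherwise, start from a large record time $t^0$. As long as $t^i\geq t^0/2$, there is a record time $t^{i+1}\in[t^i-A\tau(t^i),t^i]$ with $m(t^{i+1})=2m(t^i)$, namely the last time at which $m$ takes this value. Summing a geometric series,
\[
t^0-t^{i+1}\lesssim A\,m(t^i)^{\frac14}(t^0)^{\frac32}=o(t^0).
\]
So the sequence never leaves $[t^0/2,t^0]$, and $m$ is unbounded there, which is absurd.

We can thus choose record times $t_n\to+\infty$ and $A_n\to+\infty$ with the following properties. With $\ell_n=m(t_n)$ and $\tau_n=\tau(t_n)$, we have $A_n\tau_n\leq t_n/2$, and $m\leq2\ell_n$ on $[t_n-A_n\tau_n,\infty)$. Let $\sigma_n=\ell_n/\tau_n$, so that $\sigma_n^2=t_n^{-3}\ell_n^{3/2}$.

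\textbf{Step 2: A local bound.} Let $G(R)=\sigma_n^{-2}\int_{-R}^R\eps(t_n+\tau_ns)^2ds$. By Lemma \ref{l:last}, \eqref{Xint} and \eqref{vir},
\[
G(R)\leq C\big(R+G'(R)^{\frac12}\big)\qquad\text{for }R\leq A_n.
\]
Let $R\leq A_n-1$. If $G(R)\geq2C(R+1)$, then $G'\geq G^2/(4C^2)$ on $[R,R+1]$, which forces $G(R)\leq4C^2$. Hence $G(R)\lesssim R+1$.

\textbf{Step 3: Conclusion.} Lemma \ref{l:cvx} now applies with $\Sigma=\RR$. The limits $\alpha_k$ are convex and bounded on $\RR$, hence constant, and one of them equals $1$. But $q_k\gtrsim t^{-3}\lambda_k^{3/2}\gtrsim\sigma_n^2(\lambda_k/\ell_n)^{3/2}$, so this limit satisfies $\alpha_k''\geq c>0$. This is a contradiction.
\end{proof}

\section{The ODE system for the parameters}\label{s:ode}
By Propositions \ref{p:conv} and \ref{p:none}, the points $z_k$ are distinct and $\lambda_k\sim t^{-2}$ for all $k$. We return to the notation of Section \ref{s:en}, with $\cT=\emptyset$.

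By \eqref{phi} and \eqref{vest}, we have on $B_j$
\[
\cR=f'(W_j)\phi+O\big(t^{-6}W_j^{\frac13}\big),\qquad\phi=15^{\frac32}\sum_{l\neq j}\frac{\lambda_l^{3/2}}{|z_j-z_l|^3}+O\big(t^{-\frac72}+t^{-3}\rho\big).
\]
Moreover, $\int f'(W_j)\partial_aW_j=\partial_a(\lambda_j^{3/2})\int W^{7/3}$, and $\la\partial_tZ_{j,b},Z_{j,a}\ra=O(|\xi'|)$ by \eqref{flat}. So \eqref{betaeq} gives
\begin{equation}\label{ODE}
\Big|(\beta_j^0)'-\kappa\sum_{l\neq j}\frac{\lambda_j^{1/2}\lambda_l^{3/2}}{|z_j-z_l|^3}\Big|+\sum_{a=1}^5|(\beta_j^a)'|\lesssim t^{-\frac92}+t^{-1}\eps+t^2\eps^2.
\end{equation}
Recall that $|\xi'-\beta|\lesssim\eps$ and $\int_t^\infty\eps^2\lesssim t^{-9}$. Two integrations give
\begin{equation}\label{cent}
|x_j-z_j|\lesssim t^{-\frac52}.
\end{equation}
Let $s=\log t$, $\alpha_j=t^2\lambda_j$, $\omega_j=2\alpha_j+t^3\beta_j^0$, and
\[
\Phi(\vec\alpha)=3|\vec\alpha|^2-\frac{2\kappa}3\sum_{j<l}|z_j-z_l|^{-3}(\alpha_j\alpha_l)^{\frac32}.
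\]
The function $\Phi$ is real analytic on $(0,\infty)^K$, and its critical set is $Eq(\boldsymbol z)$. The vector $(\vec\alpha,\vec\omega)$ stays in a compact subset of $(0,\infty)^K\times\RR^K$. By \eqref{ODE},
\begin{equation}\label{ODE2}
\frac{d\vec\alpha}{ds}=\vec\omega+\vec e_1,\qquad\frac{d\vec\omega}{ds}=5\vec\omega-\nabla\Phi(\vec\alpha)+\vec e_2,\qquad\int_s^\infty(|\vec e_1|+|\vec e_2|)\lesssim e^{-\frac s2}.
\end{equation}

\begin{proposition}\label{p:Loj}
There exist $\vec a\in Eq(\boldsymbol z)$ and $\sigma>0$ such that $|\vec\alpha(s)-\vec a|\lesssim s^{-\sigma}$.
\end{proposition}
\begin{proof}
We follow the method of \cite{HJ,CJ}, starting from the Lyapunov function of \cite{JZZ}. Adding $\int_s^\infty(\vec e_1,\vec e_2)$ to $(\vec\alpha,\vec\omega)$, we can assume that the errors in \eqref{ODE2} are $O(e^{-s/2})$ pointwise. Let $n=|\vec\omega|+|\nabla\Phi(\vec\alpha)|+e^{-s/2}$, and
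\[
\mathcal G=\frac12|\vec\omega|^2+\Phi(\vec\alpha)-\eta\,\vec\omega\cdot\nabla\Phi(\vec\alpha)-Ce^{-s}.
\]
Then, with an implicit constant independent of $C$,
\[
\mathcal G'=5|\vec\omega|^2+\eta|\nabla\Phi|^2-\eta\,\vec\omega\cdot(5\nabla\Phi+D^2\Phi\,\vec\omega)+Ce^{-s}+O(ne^{-\frac s2}).
\]
So $\mathcal G'\gtrsim n^2$ if $\eta$ is small and $C$ is large. Hence $\mathcal G$ increases to a limit $\mathcal G_\infty$. The function $n$ is square integrable and Lipschitz, so $n\to0$. The limit points of $\vec\alpha$ therefore form a compact set of critical points of $\Phi$, on which $\Phi=\mathcal G_\infty$.

The \L ojasiewicz inequality \cite{Lo} states that near a critical point $\vec a$ of an analytic function, $|\Phi-\Phi(\vec a)|^{1-\theta}\lesssim|\nabla\Phi|$ for some $\theta\in(0,\frac12)$. By compactness, $D:=\mathcal G_\infty-\mathcal G>0$ satisfies $D^{1-\theta}\lesssim n$ for some such $\theta$ and $s$ large. Consequently,
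\[
-(D^\theta)'\gtrsim n\gtrsim|\vec\alpha'|,\qquad-D'\gtrsim D^{2-2\theta}.
\]
Thus $\vec\alpha$ converges to some $\vec a\in Eq(\boldsymbol z)$, and $|\vec\alpha-\vec a|\lesssim D^\theta\lesssim s^{-\theta/(1-2\theta)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that $\lambda_k/\mu_k\to1$ and $|x_k-y_k|=o(\mu_k)$. So the two limits follow from Proposition \ref{p:Loj} and \eqref{cent}. These also give $\|W_k-W_{a_kt^{-2},z_k}\|_{\dot H^1}\lesssim(\log t)^{-\sigma}$.

It remains to bound $\eps_0$ pointwise. In the notation of Section \ref{s:conv}, $\|\partial_th\|_2\lesssim\eps_0$, so $|(X_k^2)'|\lesssim\eps_0^2/\lambda_k$. By Proposition \ref{p:conv}, $X_k^2\lesssim t^{-3}$. Hence $\eps_0^2\lesssim Q+\sum_kX_k^2\lesssim t^{-3}$, and the proof is complete.
\end{proof}

\end{document}
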